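\documentclass[12pt]{amsart}
\usepackage{amsmath,enumerate,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\Ric{{\rm Ric}}
\def\tr{\operatorname{tr}}
\def\Vol{\operatorname{Vol}}
\def\Sym{\operatorname{Sym}}
\def\eps{\varepsilon}
\def\muGp{{\mu_\Gamma^+}}
\def\cL{{\mathcal L}}
\def\uw{{\underline w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Green's functions by penalization]{A short proof of the existence and uniqueness of Green's functions to nonlinear Yamabe problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Nguyen on the existence, uniqueness, $C^{1,1}$ regularity and non-existence of Green's functions for the Schouten tensor and a general convex cone. For any cone, if a continuous super-solution with the prescribed poles exists, then the Green's function is obtained as a limit of solutions to penalized equations on the closed manifold. Both halves of the theorem follow from this construction. No boundary estimates are needed, and volume comparison is applied only to smooth metrics.
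\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth, compact, connected Riemannian manifold without boundary, $n\ge3$, and $d_g$ is its distance function. When the scalar curvature $R_g$ is positive, the operator $L_g=\Delta_g-\frac{n-2}{4(n-1)}R_g$ has, for each $p\in M$, a positive Green's function $G_p\in C^\infty(M\setminus\{p\})$, which we normalize by
\begin{equation}\label{Eq:Linear}
L_gG_p=0\text{ in }M\setminus\{p\},\qquad \lim_{x\to p}d_g(x,p)^{n-2}G_p(x)=1;
\end{equation}
see e.g. \cite{LeeParker}. This paper concerns a fully nonlinear version of \eqref{Eq:Linear}.

For a positive function $u$, write $g_u=u^{\frac4{n-2}}g$. Denote by
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}\,g\Big)
\]
the Schouten tensor, and by $\lambda(A_g)$ the vector of its eigenvalues relative to $g$. We fix a set $\Gamma\subset\RR^n$ such that
\begin{align}
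&\Gamma\text{ is an open, convex, symmetric cone with vertex }0,\label{G1}\\
&\{\lambda:\lambda_i>0\text{ for all }i\}\subset\Gamma\subset\Gamma_1:=\{\lambda:\lambda_1+\dots+\lambda_n>0\}.\label{G2}
\end{align}
The number $\muGp\in[0,n-1]$ is defined by $(-\muGp,1,\dots,1)\in\partial\Gamma$. For the G\aa rding cone $\Gamma_k$ it equals $\frac{n-k}k$. We also fix $m\geq1$ distinct points $S=\{p_1,\dots,p_m\}\subset M$ and numbers $c_1,\dots,c_m>0$, and put $N=M\setminus S$.

\begin{definition}\label{Def:Green}
Let $u\in C^0(N)$ be positive and satisfy
\begin{equation}\label{Eq:Poles}
\lim_{x\to p_i}d_g(x,p_i)^{n-2}u(x)=c_i,\qquad i=1,\dots,m.
\end{equation}
We call $u$ a super-solution if $\lambda(A_{g_\varphi})(x)\in\bar\Gamma$ whenever a positive $C^2$ function $\varphi$ touches $u$ from below at a point $x\in N$. We call $u$ a Green's function if, in addition, $\lambda(A_{g_\varphi})(x)\notin\Gamma$ whenever $\varphi$ touches $u$ from above at $x\in N$.
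\end{definition}

Thus a Green's function is a viscosity solution of $\lambda(A_{g_u})\in\partial\Gamma$ in $N$ with poles $p_i$ and strengths $c_i$. Such functions are expected to describe blow-up limits in the $\sigma_k$-Yamabe problem of Viaclovsky \cite{Viac}. On the sphere with one pole, they were classified under successively weaker assumptions by Chang, Gursky and Yang \cite{CGY}, Li \cite{Li09}, and Li, Nguyen and Wang \cite{LNW}. The general case is the following theorem of Li and Nguyen \cite[Theorem 1.2]{LN}.

\begin{theorem}[Existence, uniqueness and non-existence]\label{Thm:Main}
Suppose that \eqref{G1} and \eqref{G2} hold and that $\lambda(A_g)\in\Gamma$ on $M$.
\begin{enumerate}[(i)]
\item When $\muGp>1$, there is exactly one Green's function with the given poles and strengths, and it lies in $C^{1,1}_{\rm loc}(N)$.
\item When $\muGp\le1$, there is a Green's function with the given poles and strengths if and only if $m=1$ and $(M,g)$ is conformally equivalent to the round sphere.
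\end{enumerate}
\end{theorem}

To our knowledge, the proof in \cite{LN} is the only one in the literature. The recent work of Deng and Lu \cite{DengLu} on the asymptotics of Green's functions for $\Gamma_2$ takes it as a starting point.

The two parts are treated separately in \cite{LN}. For (i), one solves Dirichlet problems outside small balls, by adapting the boundary estimates of Guan \cite{Guan} and using degree theory, and then passes to the limit with the help of known local estimates. For (ii), one develops a volume comparison theory for continuous conformal metrics \cite[Section 2]{LN}. This involves two successive regularizations, a passage from viscosity to weak Ricci bounds, the comparison and almost rigidity theorems of Petersen and Wei \cite{PW1,PW2} for integral curvature bounds, and regularity theory for the $n$-Laplacian. That theory has its own interest and is not reproved here.

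The aim of this paper is to prove Theorem \ref{Thm:Main} without these tools. We deduce both parts from one statement, in which $\muGp$ is unrestricted.

\begin{theorem}[A super-solution suffices]\label{Thm:Criterion}
Suppose that \eqref{G1} and \eqref{G2} hold and that $\lambda(A_g)\in\Gamma$ on $M$. If there is a super-solution, then there is exactly one Green's function. It lies in $C^{1,1}_{\rm loc}(N)$ and is the smallest super-solution.
\end{theorem}

\medskip
{\bf Penalization.} We obtain the Green's function from equations of the form
\[
F_\eps(A_{e^{-2v}g})=e^{\beta(v-\varphi)}\quad\text{on all of }M.
\]
Here $F_\eps$ is a uniformly elliptic approximation of a defining function of $\Gamma$, and $\varphi$ is built from the linear Green's functions $G_{p_i}$. There is no boundary, and the linearized operator is always invertible, so the continuity method applies. A single maximum principle computation bounds $\nabla v$ and $\nabla^2v$ locally, uniformly in $\eps$ and $\beta$. This proves Theorem \ref{Thm:Criterion}, and part (i) of Theorem \ref{Thm:Main} follows from an explicit super-solution.

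\medskip
{\bf Non-existence.} When $\muGp\le1$, the same construction gives a $C^{1,1}$ metric together with smooth approximations whose Ricci curvatures are almost non-negative pointwise. By the classical Bishop--Gromov inequality, its balls have at least Euclidean volume. Expanding the volume of small balls at almost every point shows that the scalar curvature vanishes. The conformal factor then solves a linear equation, so it is smooth and the classical rigidity theorem applies.

\medskip
Several ingredients come from earlier work. The exponential penalization is due to Berman \cite{Berman}, who used it for plurisubharmonic envelopes; Lu and Nguyen \cite{LuNg} extended it to complex Hessian equations. The test function and the cancellation in Lemma \ref{Lem:Estimate} are those of Chen \cite{Chen}, whose work followed that of Guan and Wang \cite{GW}. What we add there is that the penalty term has a favorable sign. Adding a multiple of the trace to gain ellipticity is a standard device; see Li and Li \cite{LiLi}. The perturbation by constants in Lemma \ref{Lem:Comparison} comes from \cite{LN}, and the super-solution in Section \ref{Sec:Super} is a simplified form of the one used there. The use of volume comparison in this setting, and the final appeal to Kuiper's theorem, go back to Gursky and Viaclovsky \cite{GV} and are also in \cite{LN}. Volume comparison for $C^{1,1}$ metrics through smooth approximation appears in \cite{GV} and in Graf \cite{Graf}.

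Beyond linear elliptic theory and the Evans--Krylov theorem, we quote only classical facts, which are stated where they are used. No result of \cite{LN} is assumed.

The paper is organized as follows. Section \ref{Sec:Prelim} rewrites the equation and gives a comparison principle. Theorem \ref{Thm:Criterion} is proved in Section \ref{Sec:Existence}. Parts (i) and (ii) of Theorem \ref{Thm:Main} are deduced in Sections \ref{Sec:Super} and \ref{Sec:Non}. The appendix contains the elementary facts about $\Gamma$ that we need.

\section{Reformulation and a comparison principle}\label{Sec:Prelim}

From now on the hypotheses of Theorem \ref{Thm:Main} are in force, and $\mu=\muGp$.

\subsection{Defining functions}

Let $\Sym(n)$ be the space of real symmetric $n\times n$ matrices, with the Euclidean norm. Set
\[
F(X)=\max\{t\in\RR:\lambda(X-tI)\in\bar\Gamma\},\qquad X\in\Sym(n).
\]
The next lemma is proved in Appendix \ref{Sec:App}.

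\begin{lemma}\label{Lem:F}
\begin{enumerate}[(a)]
\item $F$ is positively homogeneous of degree one, superadditive, non-decreasing and $1$-Lipschitz, and
\[
F(X+tI)=F(X)+t,\qquad F(X)\le\tfrac1n\tr X.
\]
Moreover, $F(X)\ge0$ if and only if $\lambda(X)\in\bar\Gamma$, and $F(X)>0$ if and only if $\lambda(X)\in\Gamma$.
\item If $F(X)\ge0$, then $(n-1-\mu)X+\mu(\tr X)I\ge0$. If $\Gamma\ne\Gamma_1$, then $\mu<n-1$.
\item For $0<\eps\le\frac12$ there is a smooth, concave, $O(n)$-invariant function $F_\eps$ on $\Sym(n)$ whose derivative $(F_\eps^{ij})$ has trace one and is at least $\frac\eps nI$, and such that
\begin{equation}\label{Eq:Feps}
F(X)\le F_\eps(X)\le(1-\eps)F(X)+\tfrac\eps n\tr X+\eps.
\end{equation}
\end{enumerate}
\end{lemma}

We apply $F$ and $F_\eps$ to symmetric $2$-tensors by means of $g$-orthonormal frames. All derivatives, norms and traces refer to $g$. By hypothesis,
\[
\kappa:=\min_MF(A_g)>0.
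\]

It is convenient to use the unknowns $w=u^{-\frac2{n-2}}$ and $v=\ln w$, so that $g_u=w^{-2}g=e^{-2v}g$. Then $A_{g_u}=W[v]=w^{-1}A[w]$, where
\begin{align*}
W[v]&=\nabla^2v+dv\otimes dv-\tfrac12|\nabla v|^2g+A_g,\\
A[w]&=\nabla^2w-\frac{|\nabla w|^2}{2w}\,g+wA_g.
\end{align*}
Condition \eqref{Eq:Poles} becomes
\begin{equation}\label{Eq:Zeros}
\lim_{x\to p_i}\frac{w(x)}{d_g(x,p_i)^2}=a_i:=c_i^{-\frac2{n-2}},\qquad i=1,\dots,m.
\end{equation}
For a positive $w\in C^0(N)$, we say that $F(A[w])\ge0$ (respectively $\le 0$) in the viscosity sense if this inequality holds, at the point of contact, for every $C^2$ function touching $w$ from above (respectively below). We call $w$ \emph{admissible} if it satisfies \eqref{Eq:Zeros} and $F(A[w])\ge0$ in the viscosity sense. Then $u$ is a super-solution exactly when $w$ is admissible, and $u$ is a Green's function exactly when, in addition, $F(A[w])\le0$ in the viscosity sense.

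\subsection{Comparison}

The operator $A[\,\cdot\,]$ is homogeneous of degree one. For a positive $C^2$ function $w$ and a constant $t>0$ we have
\[
A[w+t]=A[w]+tA_g+\frac{t|\nabla w|^2}{2w(w+t)}\,g,
\]
and hence
\begin{equation}\label{Eq:Shift}
F(A[w+t])\ge F(A[w])+\kappa t.
\end{equation}
Below, $o(1)$ stands for functions that tend to zero locally uniformly in $N$ as $j\to\infty$.

\begin{lemma}\label{Lem:Comparison}
Let $w,\tilde w\in C^0(N)$ be positive and satisfy \eqref{Eq:Zeros}. Suppose that $w$ is a locally uniform limit of positive functions $w_j\in C^\infty(N)$.
\begin{enumerate}[(i)]
\item If $F(A[w_j])\ge o(1)$, and $F(A[\tilde w])\le0$ in the viscosity sense, then $w\le\tilde w$.
\item If $F(A[w_j])\le o(1)$, and $F(A[\tilde w])\ge0$ in the viscosity sense, then $\tilde w\le w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $w/\tilde w>1$ somewhere. This ratio tends to $1$ at $S$. Removing small open balls about the $p_i$ from $M$, we therefore get a compact set $K\subset N$ with $\max_Kw/\tilde w>\max_{\partial K}w/\tilde w$. For a small fixed $t>0$ and all large $j$, the same inequality holds for $(w_j+t)/\tilde w$. A positive multiple of $w_j+t$ then touches $\tilde w$ from below at an interior point of $K$, where $F(A[w_j+t])\le0$. But $F(A[w_j+t])\ge\kappa t+o(1)$ by \eqref{Eq:Shift}, a contradiction for large $j$.

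(ii) Argue in the same way with $\tilde w/(w_j-t)$, where $0<t<\min_K w$. A positive multiple of $w_j-t$ touches $\tilde w$ from above at an interior point of $K$, whereas $F(A[w_j-t])\le-\kappa t+o(1)$ by \eqref{Eq:Shift}.
\end{proof}

Since $R_g=2(n-1)\tr A_g>0$, we can define
\[
\Psi=\Big(\sum_{i=1}^mc_iG_{p_i}\Big)^{-\frac2{n-2}}.
\]
This function is smooth and bounded on $N$ and satisfies \eqref{Eq:Zeros}. The metric $\Psi^{-2}g$ is scalar flat, so
\begin{equation}\label{Eq:Psi}
F(A[\Psi])\le\tfrac1n\tr A[\Psi]=0.
\end{equation}
Taking $w=w_j=\Psi$ in Lemma \ref{Lem:Comparison}(ii), we obtain
\begin{equation}\label{Eq:BelowPsi}
\uw\le\Psi\quad\text{for every admissible }\uw.
\end{equation}

\section{Existence and uniqueness in the presence of a super-solution}\label{Sec:Existence}

In this section we prove Theorem \ref{Thm:Criterion}. The main step is the following.

\begin{proposition}\label{Prop:Construction}
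If an admissible function exists, then there is a largest one, $w$. It belongs to $C^{1,1}_{\rm loc}(N)$ and satisfies $F(A[w])\le0$ in the viscosity sense. Furthermore, there are positive functions $w_j\in C^\infty(N)$ such that
\begin{equation}\label{Eq:Approx}
w_j\to w\text{ in }C^1_{\rm loc}(N)\quad\text{and}\quad F(A[w_j])\ge o(1).
\end{equation}
\end{proposition}

If $\Gamma=\Gamma_1$, then $F=\frac1n\tr$, and the proposition holds with $w=w_j=\Psi$ by \eqref{Eq:Psi} and \eqref{Eq:BelowPsi}. In Subsections \ref{SSec:Penal} and \ref{SSec:Exist} we therefore assume that $\Gamma\neq\Gamma_1$.

\subsection{Penalized equations on the closed manifold}\label{SSec:Penal}

Given $0<\eps\le\frac12$, $\beta>0$ and $\varphi\in C^\infty(M)$, consider
\begin{equation}\label{Eq:Penal}
F_\eps(W[v])=e^{\beta(v-\varphi)}\quad\text{on }M.
\end{equation}

\begin{lemma}\label{Lem:Estimate}
Let $K\subset U\subset M$, with $K$ compact and $U$ open. Every smooth solution of \eqref{Eq:Penal} satisfies
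\[
|\nabla v|^2+|\nabla^2v|\le C\quad\text{on }K,
\]
where $C$ depends only on $(M,g)$, $\Gamma$, $K$, $U$ and an upper bound for $|\nabla\varphi|^2+|\nabla^2\varphi|$ on $U$. In particular, $C$ is independent of $\eps$ and $\beta$.
\end{lemma}

\begin{proof}
Write $W=W[v]$, $h=e^{\beta(v-\varphi)}$ and $F^{ij}=F_\eps^{ij}(W)$. Subscripts denote covariant derivatives in an orthonormal frame, and repeated indices are summed. Put
\begin{gather*}
Q=\Delta v+|\nabla v|^2,\qquad Q_\varphi=\Delta\varphi+|\nabla\varphi|^2,\\
\cL\zeta=F^{ij}(\zeta_{ij}+2v_i\zeta_j)-v_l\zeta_l .
\end{gather*}
The only properties of $(F^{ij})$ that we use are that it is non-negative and has trace one.

\medskip
\noindent{\it Step 1:} We derive a differential inequality for $Q$. Differentiating \eqref{Eq:Penal} once and twice, and using the concavity of $F_\eps$, we get
\begin{align*}
h_k&=F^{ij}(v_{ijk}+2v_iv_{jk})-v_lv_{lk}+O(1),\\
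\Delta h&\le F^{ij}(v_{ijkk}+2v_iv_{jkk}+2v_{ik}v_{jk})-v_lv_{lkk}-|\nabla^2v|^2+C.
\end{align*}
By the Ricci identities, $v_{ijk}=v_{kij}+O(|\nabla v|)$ and $v_{ijkk}=(\Delta v)_{ij}+O(|\nabla v|+|\nabla^2v|)$. Hence, with $E=1+|\nabla v|^2+|\nabla^2v|$,
\begin{align*}
\cL|\nabla v|^2&\ge2\langle\nabla v,\nabla h\rangle+2F^{ij}v_{ik}v_{jk}-CE,\\
\cL\Delta v&\ge\Delta h-2F^{ij}v_{ik}v_{jk}+|\nabla^2v|^2-CE.
\end{align*}
The penalty term satisfies
\[
\Delta h+2\langle\nabla v,\nabla h\rangle=\beta h\big[Q-Q_\varphi+(\beta+1)|\nabla(v-\varphi)|^2\big].
\]
Adding the two inequalities, we find that
\begin{equation}\label{Eq:LQ}
\cL Q\ge|\nabla^2v|^2-CE\quad\text{wherever }Q\ge Q_\varphi.
\end{equation}

\medskip
\noindent{\it Step 2:} We bound $Q$ from above. By \eqref{Eq:Feps}, $0<F_\eps(W)\le\frac1n\tr W+\eps$, and so
\begin{equation}\label{Eq:Trace}
-n\le\tr W=Q-\tfrac n2|\nabla v|^2+\tr A_g.
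\end{equation}
As $n\ge3$, this gives $|\nabla v|^2\le\frac23Q+C$, and thus $\sqrt n\,|\nabla^2v|\ge\Delta v\ge\frac13Q-C$. In view of \eqref{Eq:LQ}, there is a constant $Q_0>0$, with the same dependence as $C$, such that
\[
|\nabla v|^2\le Q\quad\text{and}\quad\cL Q\ge\tfrac12|\nabla^2v|^2\ge\frac{Q^2}{32n}\quad\text{in }U\cap\{Q\ge Q_0\}.
\]
Take $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ on $K$. Suppose that the maximum of $\eta^2Q$ exceeds $Q_0$. At a maximum point we have $Q>Q_0$ and $\eta\nabla Q=-2Q\nabla\eta$, so that
\begin{align*}
0\ge\cL(\eta^2Q)&=\eta^2\cL Q+Q\,\cL(\eta^2)-8QF^{ij}\eta_i\eta_j\\
&\ge\frac{\eta^2Q^2}{32n}-CQ\big(1+\eta Q^{1/2}\big).
\end{align*}
It follows that $\eta^2Q\le C$ there. In either case, $Q\le C$ on $K$.

\medskip
\noindent{\it Step 3:} By \eqref{Eq:Trace}, both $|\nabla v|$ and $|\tr W|$ are now bounded on $K$. Since $F_\eps(W)>0$ and $\eps\le\frac12$, \eqref{Eq:Feps} gives $F(W)\ge-C$ on $K$. Thus $X=W+Cg$ has bounded trace and $F(X)\ge0$. By Lemma \ref{Lem:F}(b), the eigenvalues of $X$ are bounded from below, and therefore also from above. This bounds $\nabla^2v$.
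\end{proof}

We recall the Evans--Krylov theorem \cite[Theorem 17.14]{GT}. If $H(x,z,p,r)$ is smooth, and is uniformly elliptic and concave in $r$, then a $C^2$ bound for a smooth solution of $H(x,v,Dv,D^2v)=0$ yields an interior $C^{2,\gamma}$ bound for some $\gamma>0$. For fixed $\eps$, $\beta$ and $\varphi$, equation \eqref{Eq:Penal} has this form in local coordinates.

\begin{lemma}\label{Lem:Solve}
Equation \eqref{Eq:Penal} has a smooth solution.
\end{lemma}

\begin{proof}
As $F_\eps(A_g)\ge\kappa>0$, we may set $\varphi_0=-\beta^{-1}\ln F_\eps(A_g)$. Consider \eqref{Eq:Penal} with $\varphi_t=(1-t)\varphi_0+t\varphi$ in place of $\varphi$, for $0\le t\le1$. When $t=0$, $v=0$ is a solution. The linearized operator at a solution is $\cL-\beta h$ with $\beta h>0$, which is invertible in H\"older spaces. By the implicit function theorem and Schauder theory, the set of $t$ for which there is a smooth solution is open.

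At a maximum point of a solution $v$ we have $W[v]\le A_g$, and so $v\le\varphi_t-\varphi_0$. At a minimum point the inequalities are reversed. Hence $|v|\le\max_M|\varphi-\varphi_0|$. Lemma \ref{Lem:Estimate} with $K=U=M$ then gives a $C^2$ bound independent of $t$. The Evans--Krylov theorem and Schauder theory bound all higher derivatives, so the set is also closed.
\end{proof}

\subsection{Existence}\label{SSec:Exist}

We now prove Proposition \ref{Prop:Construction}. For $0<\eps\le\frac12$, use a cut-off function to choose $\Psi_\eps\in C^\infty(M)$ with $\Psi_\eps\ge\Psi$ on $N$ and $\Psi_\eps=\Psi$ outside the $\eps$-neighborhood of $S$. Put $\varphi_\eps=\ln(\Psi_\eps+\eps)$, and take $\beta=\beta_\eps\ge\eps^{-1}$ so large that
\begin{equation}\label{Eq:Beta}
\max_MF_\eps(W[\varphi_\eps])\le e^{\eps\beta}\quad\text{and}\quad\frac{\kappa\eps}{\eps+\sup_N\Psi}\ge e^{-\eps\beta}.
\end{equation}
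Let $v_\eps$ solve \eqref{Eq:Penal} with these data, and let $w_\eps=e^{v_\eps}$. Note that $w_\eps$ is defined without reference to any admissible function.

\medskip
\noindent{\it Step 1:} We claim that, for every admissible $\uw$,
\begin{equation}\label{Eq:Sandwich}
e^{-\eps}\uw\le w_\eps\le e^\eps(\Psi_\eps+\eps)\quad\text{in }N.
\end{equation}
At a maximum point of $v_\eps-\varphi_\eps$ we have $W[v_\eps]\le W[\varphi_\eps]$. By \eqref{Eq:Penal} and \eqref{Eq:Beta}, $v_\eps-\varphi_\eps\le\eps$ there. This is the upper bound.

For the lower bound, extend $\uw$ continuously to $M$ by setting it equal to zero on $S$. Let $\theta$ be the maximum of $(\uw+\eps)/w_\eps$ over $M$, attained at $x_0$. Then $\zeta=\theta w_\eps$ touches $\uw+\eps$ from above at $x_0$, and we have
\[
F(A[\zeta])(x_0)\ge\kappa\eps.
\]
Indeed, if $x_0\in N$, this follows from \eqref{Eq:Shift}, because $\zeta-\eps$ is a test function for $\uw$. If $x_0\in S$, then $\zeta$ attains its minimum $\eps$ at $x_0$, so that $A[\zeta]\ge\eps A_g$ there. Now $\zeta(x_0)\le\eps+\sup_N\Psi$ by \eqref{Eq:BelowPsi}. Hence, at $x_0$,
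\[
e^{\beta(v_\eps-\varphi_\eps)}=F_\eps(W[v_\eps])\ge F(W[v_\eps])=\frac{F(A[\zeta])}{\zeta}\ge e^{-\eps\beta}.
\]
Using \eqref{Eq:BelowPsi} again, we get $w_\eps\ge e^{-\eps}(\Psi_\eps+\eps)\ge e^{-\eps}(\uw+\eps)$ at $x_0$. Thus $\theta\le e^\eps$, and \eqref{Eq:Sandwich} follows.

\medskip
\noindent{\it Step 2:} We pass to the limit. Near any compact subset of $N$, $\varphi_\eps=\ln(\Psi+\eps)$ for small $\eps$. Since an admissible function exists, \eqref{Eq:Sandwich} and Lemma \ref{Lem:Estimate} bound $v_\eps$ in $C^2_{\rm loc}(N)$ as $\eps\to0$. Along some sequence $\eps_j\to0$, the functions $w_j=w_{\eps_j}$ therefore converge in $C^1_{\rm loc}(N)$ to a positive $w\in C^{1,1}_{\rm loc}(N)$, and
\[
\uw\le w\le\Psi\quad\text{for every admissible }\uw.
\]
In particular, $w$ satisfies \eqref{Eq:Zeros}. By \eqref{Eq:Feps}, $F_\eps\to F$ uniformly on bounded sets. Consequently,
\[
F(A[w_j])=w_j\Big(\frac{w_j}{\Psi_{\eps_j}+\eps_j}\Big)^{\beta_{\eps_j}}+o(1).
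\]
This proves \eqref{Eq:Approx}. As $\beta_{\eps_j}\to\infty$, it also shows that $F(A[w_j])\to0$ locally uniformly in the open set $\{w<\Psi\}$.

\medskip
\noindent{\it Step 3:} We check the equation. Let $\zeta$ touch $w$ from above at $x_0\in N$. After adding $d_g(\cdot,x_0)^4$ to $\zeta$, we may assume that the contact is strict. Then $w_j-\zeta$ has local maxima at points $x_j\to x_0$, where $A[\zeta]\ge A[w_j]+o(1)g$. By \eqref{Eq:Approx}, $F(A[\zeta])(x_0)\ge0$. Hence $w$ is admissible, and by Step 2 it is the largest admissible function.

Now let $\zeta$ touch $w$ from below at $x_0\in N$. If $w(x_0)<\Psi(x_0)$, the same argument with local minima gives $F(A[\zeta])(x_0)\le0$. If $w(x_0)=\Psi(x_0)$, then $\zeta$ also touches $\Psi$ from below, and $F(A[\zeta])(x_0)\le F(A[\Psi])(x_0)\le0$ by \eqref{Eq:Psi}. Proposition \ref{Prop:Construction} is proved.\hfill$\Box$

\subsection{Uniqueness}

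Let $w$ be given by Proposition \ref{Prop:Construction}. Then $u=w^{-\frac{n-2}2}$ is a Green's function of class $C^{1,1}_{\rm loc}$, and it is the smallest super-solution. Let $\tilde w^{-\frac{n-2}2}$ be any Green's function. Since $\tilde w$ is admissible, $\tilde w\le w$. On the other hand, $w\le\tilde w$ by \eqref{Eq:Approx} and Lemma \ref{Lem:Comparison}(i). This completes the proof of Theorem \ref{Thm:Criterion}.\hfill$\Box$

\section{Construction of a super-solution for $\muGp>1$}\label{Sec:Super}

Part (i) of Theorem \ref{Thm:Main} follows from Theorem \ref{Thm:Criterion} and the next lemma.

\begin{lemma}
If $\mu>1$, there is a smooth admissible function.
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$ with $1+\alpha<\mu$. Then $(-1-\alpha,1,\dots,1)\in\Gamma$, and so
\[
b:=F\big({\rm diag}(-1-\alpha,1,\dots,1)\big)>0.
\]
Choose a positive $\xi\in C^\infty(N)$ which equals $a_i^{-\alpha/2}d_g(\cdot,p_i)^{-\alpha}$ near each $p_i$. For a constant $T\ge1$, set
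\[
\uw=(T+\xi)^{-2/\alpha},\qquad v=\ln\uw.
\]
Clearly $\uw$ satisfies \eqref{Eq:Zeros}. We show that $F(W[v])>0$ in $N$ when $T$ is large.

Near $p_i$, both $v$ and $s=\xi/(T+\xi)\in(0,1)$ are functions of $r=d_g(\cdot,p_i)$, with
\[
v'=\frac{2s}r,\qquad s'=-\frac{\alpha s(1-s)}r.
\]
Since $\nabla^2r=r^{-1}(g-dr\otimes dr)+O(r)$, we have
\begin{align*}
W[v]&=A_g+\Big(\frac{v'}r-\frac{(v')^2}2\Big)g+\Big(v''-\frac{v'}r+(v')^2\Big)dr\otimes dr+O(rv')\\
&=A_g+\frac{2s(1-s)}{r^2}\big(g-(2+\alpha)\,dr\otimes dr\big)+O(s),
\end{align*}
uniformly in $T$. Moreover, $1-s\ge(1+\xi)^{-1}\ge r^\alpha/C$. By Lemma \ref{Lem:F}(a),
\[
F(W[v])\ge\kappa+s\Big(\frac{2b}{C}\,r^{\alpha-2}-C\Big),
\]
with $C$ independent of $T$. Thus $F(W[v])\ge\kappa$ for $0<r<r_0$, where $r_0$ does not depend on $T$. Outside the balls of radius $r_0$ about the $p_i$, $W[v]\to A_g$ uniformly as $T\to\infty$. The lemma follows.
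\end{proof}

\section{Non-existence of Green's functions for $\muGp\le1$}\label{Sec:Non}

In this section we prove part (ii) of Theorem \ref{Thm:Main}. Let $\omega_n$ be the volume of the Euclidean unit ball, and $V_\delta(r)$ the volume of a ball of radius $r$ in the simply connected space form of curvature $-\delta$. We use three classical facts about a \emph{smooth} Riemannian $n$-manifold.

\begin{enumerate}[(F1)]
\item (Bishop--Gromov; see \cite[Chapter III]{Chavel}.) If the ball $B(q,\rho)$ has compact closure and $\Ric\ge-(n-1)\delta$ on it, then $\Vol B(q,r)/V_\delta(r)$ is non-increasing for $0<r\le\rho$. If the manifold is complete and connected, $\Ric\ge0$, and $\Vol B(q,r)\ge\omega_nr^n$ for some $q$ and all $r$, then it is isometric to $\RR^n$.
\item (See \cite{Gray}.) As $r\to0$,
\[
\Vol B(q,r)=\omega_nr^n\Big(1-\frac{R(q)}{6(n+2)}r^2+o(r^2)\Big),
\]
where $R$ is the scalar curvature.
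\item (Kuiper \cite{Kuiper}.) A closed, simply connected, locally conformally flat manifold is conformally equivalent to the round sphere.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(ii)]
If $(M,g)$ is conformal to the round sphere and $m=1$, stereographic projection from $p_1$ gives a flat metric $g_u$ on $N$. A constant multiple of $u$ satisfies \eqref{Eq:Poles}, and it is a Green's function because $0\in\partial\Gamma$.

Conversely, suppose that there is a Green's function, or merely a super-solution. Take $w$ and $w_j$ from Proposition \ref{Prop:Construction}, and put
\[
\hat g=w^{-2}g,\qquad g_j=w_j^{-2}g,\qquad v=\ln w,\qquad v_j=\ln w_j.
\]
Let $\hat B(q,r)$ be the balls for the length distance of $\hat g$ on $N$, and $V(q,r)$ their $\hat g$-volumes. Since $\mu\le1$, Lemma \ref{Lem:F}(b) shows that
\begin{equation}\label{Eq:Ricci}
F(X)\ge0\quad\Longrightarrow\quad(n-2)X+(\tr X)I\ge0.
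\end{equation}
Recall that $\Ric_{g_j}=(n-2)W[v_j]+(\tr W[v_j])g$. By \eqref{Eq:Approx}, we can apply \eqref{Eq:Ricci} to $X=W[v_j]+o(1)g$. This gives $\Ric_{g_j}\ge o(1)g_j$.

\medskip
\noindent{\it Step 1:} We show that
\begin{equation}\label{Eq:Volume}
V(q,r)\ge m\,\omega_nr^n\quad\text{for all }q\in N\text{ and }r>0.
\end{equation}
Let $x$ be normal coordinates for $g$ at $p_i$, and let $y=x/(a_i|x|^2)$. By \eqref{Eq:Zeros}, the ratio of the quadratic forms $\hat g$ and $|dy|^2$ tends to $1$ as $|y|\to\infty$. Hence closed $\hat g$-balls are compact. Also, for each $\delta>0$ there is a constant $C$ such that $\hat B(q,\rho)$ contains the region $\{C<|y|<(1+\delta)^{-1}\rho-C\}$ in each of the $m$ ends. Therefore
\begin{equation}\label{Eq:Growth}
\liminf_{\rho\to\infty}\frac{V(q,\rho)}{\omega_n\rho^n}\ge m.
\end{equation}

Fix $0<r<\rho$ and $0<\delta<1$, and write $\ell=1+\delta$. For large $j$, we have
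\[
\ell^{-2}\hat g\le g_j\le\ell^2\hat g\quad\text{and}\quad\Ric_{g_j}\ge-(n-1)\delta\,g_j\quad\text{in }\hat B(q,5\rho).
\]
In particular,
\[
B_{g_j}(q,r/\ell)\subset\hat B(q,r),\qquad\hat B(q,\rho)\subset B_{g_j}(q,\ell\rho)\subset\hat B(q,4\rho).
\]
Applying (F1) to $g_j$, we obtain
\[
\frac{\ell^{n}\,V(q,r)}{V_\delta(r/\ell)}\ge\frac{\ell^{-n}\,V(q,\rho)}{V_\delta(\ell\rho)}.
\]
Let $\delta\to0$ and then $\rho\to\infty$. In view of \eqref{Eq:Growth}, this gives \eqref{Eq:Volume}.

\medskip
\noindent{\it Step 2:} We show that $m=1$ and that $w$ is smooth. Since $v\in C^{1,1}_{\rm loc}(N)$, Rademacher's theorem shows that $\nabla v$ is differentiable at almost every $q\in N$. For such $q$, take a smooth function $P$ with $v-P=o(d_g(\cdot,q)^2)$ near $q$, and let $\tilde g=e^{-2P}g$. On $\hat B(q,2r)$, the metrics $\hat g$ and $\tilde g$ differ by a factor $1+o(r^2)$ as $r\to0$. Hence $\hat B(q,r)$ lies between two $\tilde g$-balls about $q$ of radii $r(1+o(r^2))$, and the volume elements also differ by a factor $1+o(r^2)$. By (F2) for $\tilde g$,
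\[
V(q,r)=\omega_nr^n\Big(1-\frac{R_{\tilde g}(q)}{6(n+2)}r^2+o(r^2)\Big).
\]
Comparing with \eqref{Eq:Volume}, we find that $m=1$ and $R_{\tilde g}(q)\le0$. As $R_{\tilde g}(q)=2(n-1)w(q)^2\tr W[v](q)$, it follows that $\tr W[v]\le0$ almost everywhere.

On the other hand, $\tr W[v_j]\ge nF(W[v_j])\ge o(1)$. Since $v_j\to v$ in $C^1_{\rm loc}(N)$, the functions $\tr W[v_j]$ converge to $\tr W[v]$ as distributions. Thus $\tr W[v]=0$ almost everywhere. Equivalently, the $C^{1,1}_{\rm loc}$ function $u=w^{-\frac{n-2}2}$ solves $L_gu=0$ almost everywhere in $N$. By linear elliptic regularity, $u$ is smooth, and so is $w$.

\medskip
\noindent{\it Step 3:} Now $\hat g$ is smooth and complete. As $w$ is admissible, \eqref{Eq:Ricci} gives $\Ric_{\hat g}\ge0$. By \eqref{Eq:Volume} and (F1), $(N,\hat g)$ is isometric to $\RR^n$. Therefore $M$, the one-point compactification of $N$, is homeomorphic to a sphere. The Weyl tensor of $g$ (the Cotton tensor, if $n=3$) vanishes on $N$, and by continuity on $M$, so $g$ is locally conformally flat. We conclude by (F3).
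\end{proof}

\appendix

\section{Defining functions of cones}\label{Sec:App}

\begin{proof}[Proof of Lemma \ref{Lem:F}]
Let $e=(1,\dots,1)\in\Gamma$. We use the fact that $\bar\Gamma+\Gamma\subset\Gamma$.

(a) Let $\mathcal K=\{X:\lambda(X)\in\bar\Gamma\}$. It is well known that $\mathcal K$ is closed under addition. Indeed, by Schur's theorem the diagonal of a symmetric matrix is a convex combination of permutations of its eigenvalue vector. So if $X,Y\in\mathcal K$ are written in a basis that diagonalizes $X+Y$, their diagonals lie in $\bar\Gamma$, and hence so does $\lambda(X+Y)$.

Thus $\mathcal K$ is a closed convex cone. It contains the non-negative matrices and lies in $\{\tr X\ge0\}$. It follows that $F$ is well defined, positively homogeneous and superadditive, that $F(X+tI)=F(X)+t$, and that
\[
\min_i\lambda_i(X)\le F(X)\le\tfrac1n\tr X.
\]
Hence $F(X)-F(Y)\ge F(X-Y)\ge\min_i\lambda_i(X-Y)$, which shows that $F$ is non-decreasing and $1$-Lipschitz. The two equivalences follow from the openness of $\Gamma$ and the inclusion $\bar\Gamma+te\subset\Gamma$ for $t>0$.

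(b) Let $\lambda\in\bar\Gamma$ and $s=\frac1{n-1}(\lambda_2+\dots+\lambda_n)$. Averaging over the permutations of the last $n-1$ entries gives $(\lambda_1,s,\dots,s)\in\bar\Gamma$. If $s>0$, then $\lambda_1/s\ge-\mu$. Otherwise $(-\mu,1,\dots,1)$ would lie strictly between $(\lambda_1/s,1,\dots,1)\in\bar\Gamma$ and $e$, and so would belong to $\Gamma$. If $s\le0$, then $\lambda_1+\mu s\ge\lambda_1+(n-1)s\ge0$. In both cases $\lambda_1+\mu s\ge0$, that is,
\[
(n-1-\mu)\lambda_1+\mu(\lambda_1+\dots+\lambda_n)\ge0.
\]
By symmetry, this proves the first assertion.

If $\mu=n-1$, then $\bar\Gamma$ contains the vectors $e-ne_i$, where $e_1,\dots,e_n$ is the standard basis. Every $\lambda$ with $\sum_i\lambda_i=0$ equals $\frac1n\sum_i(\max_l\lambda_l-\lambda_i)(e-ne_i)$, and so lies in $\bar\Gamma$. Adding positive multiples of $e$, we get $\Gamma=\Gamma_1$.

(c) Let $\tilde F$ be the convolution of $F$ with a smooth, non-negative, radial kernel of integral one, supported in $\{|X|\le\eps\}\subset\Sym(n)$. Then $\tilde F$ is smooth, concave, non-decreasing and $O(n)$-invariant, and $\tilde F(X+tI)=\tilde F(X)+t$. We have $\tilde F\ge F-\eps$ by the Lipschitz bound, and $\tilde F\le F$ by concavity. Since $F\le\frac1n\tr$, the function
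\[
F_\eps(X)=(1-\eps)\big(\tilde F(X)+\eps\big)+\tfrac\eps n\tr X
\]
has all the required properties.
\end{proof}

\end{document}
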